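\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fL}{\mathfrak L}
\newcommand{\LL}{\mathcal L}
\newcommand{\cc}{\mathcal C}
\newcommand{\kk}{\mathcal K}
\newcommand{\nn}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{Step #1:}}}

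\title{Rigidity and structure of weight graded Lie algebras of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the recognition theorem for Lie algebras graded by an infinite root system to Lie algebras whose weights need not be roots. It suffices, for instance, that the weights form finitely many Weyl group orbits. Modulo an ideal contained in every maximal ideal, such an algebra is graded by $BC_I$ and is given by an explicit construction. In particular we classify the simple ones.
\end{abstract}

\maketitle

\section{Introduction}

The theory of root graded Lie algebras began in 1992 with S. Berman and R. Moody \cite{BM}. For finite root systems it was completed by G. Benkart and E. Zelmanov \cite{BZ}, by B. Allison, G. Benkart and Y. Gao \cite{ABG1,ABG2}, and by G. Benkart and O. Smirnov \cite{BS}. In 1996, E. Neher \cite{N} treated reduced locally finite root systems through Jordan pairs. In 2012, M. Yousofzadeh \cite{Y1} proved recognition theorems for all infinite irreducible locally finite root systems, the grading subalgebra being of type $C$ when the root system is $BC_I$. She determined the universal central extensions in \cite{Y2}.

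Other authors have enlarged the set of admissible weights. Y. Bahturin and G. Benkart \cite{BB} added to the roots of $\mathfrak{sl}_n$ the weights of the natural module and its dual. A. Baranov and H. Yaseen \cite{BY} allowed all of $\Theta_n=\{0,\pm\ep_i,\pm\ep_i\pm\ep_j\}$, and the case $n=3$ was recently settled by T. De Medts and M. Smet \cite{DS}. In each of these classifications the weights are prescribed in advance, and for the classical series they never go beyond $BC$. In finite rank this is a real restriction: the simple Lie algebra $\mathfrak{sl}(\bigwedge^2\F^n)$ contains $\mathfrak{sl}_n$ and has the weight $\ep_1+\ep_2-\ep_3-\ep_4$.

We show that in infinite rank the restriction is, up to a superfluous ideal, a consequence of a much weaker one. Let $\fg$ be an infinite dimensional locally finite split simple Lie algebra, and let $\LL\supseteq\fg$ be a Lie algebra which has a weight space decomposition and is generated by $\fg$ as an ideal. In place of the axiom that the weights are roots, we ask only that
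\[
(\ad e_{1,2})^2(\ad e_{3,4})^2\cdots(\ad e_{2n-1,2n})^2=0\quad\text{on $\LL$ for some $n$},
\]
where $e_{ij}$ is a root vector for $\ep_i-\ep_j$. The algebras of \cite{Y1} satisfy this with $n=2$. It holds whenever the weights form finitely many Weyl group orbits, and it allows weights of unbounded or infinite support. Let $\nn$ be the ideal generated by the weight spaces whose weights lie outside $BC_I$. Our main result, Theorem \ref{main}, says that $\nn$ meets $\fg$ trivially and lies in every maximal ideal of $\LL$, and that $\LL/\nn$ is a central quotient of an explicit Lie algebra $\fL(\fq)$. Here $\fq$ is a uniquely determined {\it coordinate quintuple}, from which the maximal ideals of $\LL$ can be read off. When $\LL$ is simple or graded-simple, $\nn$ vanishes and $\LL$ itself is described. For the algebras of \cite{Y1} it vanishes by definition, so the classification of \cite{Y1} is a special case. Grading subalgebras of types $A$, $B$ and $D$ for $BC_I$ are covered as well. We do not classify $\nn$. Examples show that it need not be solvable, and that the theorem fails if the squares above are replaced by cubes.

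The main new point is the statement about $\nn$, proved in Section 4. Its one deep ingredient is E. Zelmanov's theorem on sandwich elements \cite{Z1}. Our hypothesis was suggested by the classification of integrable ideals of $U(\mathfrak{sl}(\infty))$, see \cite{PP}, and the device of fixing a weight on remote indices is akin to the shift functor of \cite{CEFN}. Zelmanov's classification of simple Lie algebras with a finite grading \cite{Z2} also leads to algebras with involution, but it does not constrain the weights, as the finite rank example above shows.

Section 3, which treats weights in $BC_I$, is an infinite rank counterpart of \cite{ABG2,BY} and follows known lines. The use of Weyl group elements goes back to \cite{BM}. The presentation by generators and relations and its analysis are modelled on \cite{KL,AF,G}, and an idempotent with $e+e^*=1$ plays the same role in \cite{DS}. We give direct proofs, which treat all types at once and need no passage to the limit.

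\section{Preliminaries}

The ground field $\F$ has characteristic zero. We fix an infinite set $I$ and name countably many of its elements $1,2,3,\dots$. All matrices indexed by $I$ have finitely many nonzero entries, except that elements of the group $SL(I)$ differ from the identity in finitely many entries. They act on the space $V$ with basis $\{v_i\mid i\in I\}$. A {\it pair} is an ordered pair of distinct elements of $I$, and pairs are {\it disjoint} if no two of them share an index.

\subsection{Locally finite split simple Lie algebras}
Let $(\fg,\fh)$ be one of $\mathfrak{sl}(I)$, $\mathfrak o_B(I)$, $\mathfrak o_D(I)$, $\mathfrak{sp}(I)$ with its diagonal Cartan subalgebra. By \cite{NS}, these are all the infinite dimensional locally finite split simple Lie algebras. The root spaces for the roots $\ep_i-\ep_j$ generate a subalgebra $\fs\cong\mathfrak{sl}(I)$ of $\fg$. We write $e_{ij}$ for its matrix units, and set $h_{ij}:=[e_{ij},e_{ji}]$ and $\ft:=\fh\cap\fs$. If $\fg\ne\fs$, then $\fh$ has a basis $\{h_i\}$ dual to the $\ep_i$, and $h_{ij}=h_i-h_j$.

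An element $\lambda\in\ft^*$ has coordinates $\lambda_i$, unique up to a common additive constant, with $\lambda(h_{ij})=\lambda_i-\lambda_j$. Since $I$ is infinite, $P:=\bigoplus_{i\in I}\mathbb Z\ep_i$ embeds in both $\ft^*$ and $\fh^*$. For $\lambda\in P$ we use the finitely supported coordinates and put $\|\lambda\|:=\sum_i|\lambda_i|$. Thus
\[
BC_I=\{\lambda\in P\mid \|\lambda\|\le2\}.
\]

A weight module $M$ for $(\fs,\ft)$ is {\it integrable} if every $e_{ij}$ is locally nilpotent on it. We use the following standard facts about such a module. For finite $J\subset I$, it is a direct sum of finite dimensional $\mathfrak{sl}(J)$-modules. Hence $SL(I)$ acts on $M$, with $1+te_{ij}$ acting as $\exp(te_{ij})$, and the set of weights is stable under finitary permutations of $I$. For a weight $\lambda$, the numbers $\lambda(h_{ij})$ are integers. If $\lambda(h_{ij})\ge r\ge1$, then $e_{ji}^r$ is injective on $M_\lambda$ and $M_\lambda=e_{ij}M_{\lambda-\ep_i+\ep_j}$.

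In particular, if $\lambda\in P$ is a weight with $|\lambda_i|\ge2$ and $\lambda_j=0$, then moving one unit from $i$ to $j$ gives another weight. Repeating this, we get:
\begin{equation}\label{spread}
\parbox{4.2in}{\it for each weight $\lambda\in P$ there is a weight of norm $\|\lambda\|$ all of whose coordinates lie in $\{0,\pm1\}$.}
\end{equation}

\subsection{Narrow modules}
\begin{Definition}
A $\fg$-module with a weight space decomposition with respect to $\fh$ is {\it narrow} if, for some $n\geq1$, it is annihilated by
\[
p_n:=e_{1,2}^2\,e_{3,4}^2\cdots e_{2n-1,2n}^2\in U(\fs).
\]
\end{Definition}

\begin{Lemma}\label{narrow}
Let $M$ be a weight module for $(\fg,\fh)$.

(i) If $p_nM=0$, then $e_{ij}^{2n}M=0$ for all $i\ne j$. In particular $M$ is integrable and $|\lambda(h_{ij})|<2n$ for every weight $\lambda$. Moreover, no weight $\lambda$ satisfies $|\lambda(h_{ij})|\ge2$ for $n$ disjoint pairs $(i,j)$.

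(ii) If $M$ is integrable and no weight $\lambda$ satisfies $\lambda(h_{2k-1,2k})\ge2$ for all $k\le n$, then $p_nM=0$.

(iii) If the weights of $M$ lie in $BC_I$, then $p_2M=0$. If they lie in $n$ orbits of the Weyl group of $\fg$, then $p_nM=0$.
\end{Lemma}

\begin{proof}
(i) The annihilator of $M$ in $U(\fs)$ is stable under $\ad\fs$, hence under conjugation by $SL(I)$. It is then stable under all finitary invertible matrices, because a determinant can be corrected at an unused index. Let $U$ and $U'$ be spanned by the $v_{2k-1}$ and by the $v_{2k}$ respectively, $k\le n$. For $A\in GL(U)$ and $B\in GL(U')$, the element $\prod_k(Ae_{2k-1,2k}B)^2$ annihilates $M$. It depends polynomially on $(A,B)$, so the same holds for all endomorphisms $A$ and $B$. Take $Av_{2k-1}=v_1$ for all $k$, $Bv_2=\sum_kv_{2k}$, and $Bv_{2k}=0$ for $k>1$. This gives $e_{12}^{2n}M=0$, and conjugation gives the other $e_{ij}$.

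Given $n$ disjoint pairs with $|\lambda(h_{ij})|\geq2$, orient them so that $\lambda(h_{ij})\le-2$. The product of the corresponding $e_{ij}^2$ is injective on $M_\lambda$ and is conjugate to $p_n$. So $M_\lambda=0$.

(ii) The pairs $(2k-1,2k)$ define a subalgebra $\mathfrak{sl}_2^{\oplus n}$. Each of its simple constituents in $M$ has a tensor factor of dimension at most $2$, and is therefore killed by $p_n$.

(iii) The first assertion follows from (ii). For the second, fix a weight $\lambda$, with coordinates $\lambda_i=\lambda(h_i)$ if $\fg\ne\fs$. For $\gamma$ in the root lattice of $\fs$, put $q(\gamma):=\sum_i(2\lambda_i\gamma_i+\gamma_i^2)$. The Weyl group acts by finitary signed permutations, so $q(\gamma)=q(\gamma')$ whenever $\lambda+\gamma$ and $\lambda+\gamma'$ are conjugate. (In type $A$ no additive constant intervenes, as almost all coordinates are unchanged.) Now $q(k(\ep_i-\ep_j))=2k\lambda(h_{ij})+2k^2$ takes each value at most twice. Hence only finitely many $\lambda+k(\ep_i-\ep_j)$ are weights, and $M$ is integrable. Suppose that $\lambda(h_{2k-1,2k})\ge2$ for all $k\le n$, and put $\gamma^{(r)}:=\sum_{k\le r}(\ep_{2k}-\ep_{2k-1})$ for $0\le r\le n$. Every $\lambda+\gamma^{(r)}$ is a weight, and the integers $q(\gamma^{(r)})=\sum_{k\le r}(2-2\lambda(h_{2k-1,2k}))$ strictly decrease. This produces $n+1$ orbits, which is impossible. So (ii) applies.
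\end{proof}

\section{Lie algebras with weights in $BC_I$}

We first construct a Lie algebra from associative data. We then show that its central quotients account for all the algebras named in the title of this section.

\subsection{The Lie algebra of a coordinate quintuple}
A {\it coordinate quintuple} $\fq=(\fa,*,e,\cc,f)$ consists of
\begin{itemize}
\item a nonzero unital associative algebra $\fa$ with an involution $*$,
\item an idempotent $e\in\fa$ with $e+e^*=1$,
\item a unital left $\fa$-module $\cc$ and a bilinear map $f:\cc\times\cc\to\fa$ with $f(ac,c')=af(c,c')$ and $f(c',c)=f(c,c')^*$.
\end{itemize}
A {\it morphism} of quintuples consists of linear maps on $\fa$ and $\cc$ preserving all of this structure. Below, $a,b,d$ denote elements of $\fa$, and $c,c',z,z'$ denote elements of $\cc$. We write $a^-:=a-a^*$.

Let $\Omega$ be the vector space generated by bilinear symbols $\la a,b\ra$ and $\la c,c'\ra$ subject to
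\begin{gather}
\la a,b\ra=-\la b,a\ra=\la a^*,b^*\ra,\qquad \la c,c'\ra=-\la c',c\ra,\label{R1}\\
\la ab,d\ra+\la bd,a\ra+\la da,b\ra=0,\label{R2}\\
\la ac,c'\ra-\la c,a^*c'\ra+\la a,f(c,c')\ra=0.\label{R3}
\end{gather}
This is the hermitian version of the space $\{\mathfrak b,\mathfrak b\}$ of \cite{ABG2,Y1}. Note that $\la a,1\ra=0$ by (\ref{R2}).

Let $\mathfrak e$ be the Lie algebra of $\fa$-linear maps $D:\cc\to\cc$, written on the right, with $f(cD,c')+f(c,c'D)=0$. Define $\partial:\Omega\to\fa$, $\rho:\Omega\to\mathfrak e$ and a right action of $\mathfrak e$ on $\Omega$ by
\[
\begin{array}{ll}
\partial\la a,b\ra:=[a,b]^-,&\partial\la c,c'\ra:=-f(c,c')^-,\\[2pt]
\rho\la a,b\ra:=0,& z\,\rho\la c,c'\ra:=f(z,c')c-f(z,c)c',\\[2pt]
\la a,b\ra\cdot D:=0,&\la c,c'\ra\cdot D:=\la cD,c'\ra+\la c,c'D\ra.
\end{array}
\]
Substitution shows that these formulas respect (\ref{R1})--(\ref{R3}), and that
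\begin{equation}\label{equiv}
\partial(\omega\cdot D)=0,\qquad\rho(\omega\cdot D)=[\rho(\omega),D].
\end{equation}

\begin{Lemma}\label{skew}
For $\omega,\omega'\in\Omega$ we have $\omega\cdot\rho(\omega')=-\omega'\cdot\rho(\omega)$.
\end{Lemma}

\begin{proof}
Both sides vanish if $\omega$ or $\omega'$ is of the form $\la a,b\ra$. For $p,q,r,s\in\cc$, put $t(p,q,r,s):=\la f(p,q)r,s\ra$. By (\ref{R3}),
\[
t(p,q,r,s)+t(q,p,s,r)=-\la f(p,q),f(r,s)\ra.
\]
For $\omega=\la c,c'\ra$ and $\omega'=\la z,z'\ra$, we have
\[
\omega\cdot\rho(\omega')=t(c,z',z,c')-t(c,z,z',c')-t(c',z',z,c)+t(c',z,z',c).
\]
Therefore $\omega\cdot\rho(\omega')+\omega'\cdot\rho(\omega)$ equals
\begin{multline*}
-\la f(c,z'),f(z,c')\ra+\la f(c,z),f(z',c')\ra\\+\la f(c',z'),f(z,c)\ra-\la f(c',z),f(z',c)\ra.
\end{multline*}
The two outer terms cancel, and so do the two inner ones, because $\la a,b\ra=-\la b^*,a^*\ra$.
\end{proof}

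Let $\mathfrak u$ be the space of triples $(X,u,\omega)$, where $X$ is an $I\times I$ matrix over $\fa$ with $X_{ji}=-X_{ij}^*$, $u\in\cc^{(I)}$ is a finitely supported column, and $\omega\in\Omega$. Write $f(u,u')$ for the matrix $(f(u_i,u'_j))$. We define the bracket of $(X,u,\omega)$ and $(X',u',\omega')$ to be the triple with components
\begin{equation}\label{bracket}
\begin{array}{l}
[X,X']-f(u,u')+f(u',u),\\[3pt]
Xu'-X'u+u\rho(\omega')-u'\rho(\omega),\\[3pt]
\frac12\sum_{i,j}\la X_{ij},X'_{ji}\ra+\sum_i\la u_i,u'_i\ra+\omega\cdot\rho(\omega').
\end{array}
\end{equation}
Set
\begin{gather*}
\fL(\fq):=\{(X,u,\omega)\in\mathfrak u\mid\tr X=\partial\omega\},\\
Z(\fq):=\{(0,0,\omega)\mid\partial\omega=0,\ \rho(\omega)=0\}.
\end{gather*}

\begin{Proposition}
The space $\mathfrak u$ is a Lie algebra, and $\fL(\fq)$ is a subalgebra.
\end{Proposition}

\begin{proof}
The bracket is skew by (\ref{R1}) and Lemma \ref{skew}. Let $\mathfrak u$ act on the right of $\fa^{(I)}\oplus\cc$, where $\fa^{(I)}$ consists of rows, by
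\[
(r,z)(X,u,\omega):=\big(rX-(f(z,u_j))_j,\ ru+z\rho(\omega)\big).
\]
Multiplying out and using (\ref{equiv}), we see that this takes (\ref{bracket}) to the commutator of operators. Its kernel lies in $\Omega$. So only the $\Omega$-component of the Jacobi identity remains to be checked. By parity, we need only consider triples with an even number of entries from $\cc^{(I)}$.

For $D\in\mathfrak e$, the map $(X,u,\omega)\mapsto(0,uD,\omega\cdot D)$ is a derivation of (\ref{bracket}), by (\ref{equiv}) and the definition of $\mathfrak e$. For $D=\rho(\omega')$ this map is the bracket with $(0,0,\omega')$. This settles all triples with an entry in $\Omega$. For three matrices $X,X',X''$, the component in question is
\[
\tfrac12\sum_{i,j,k}\big(\la X_{ij}X'_{jk},X''_{ki}\ra+\la X'_{jk}X''_{ki},X_{ij}\ra+\la X''_{ki}X_{ij},X'_{jk}\ra\big)
\]
minus the same sum with $X$ and $X'$ interchanged. It vanishes by (\ref{R2}). For a matrix $X$ and two columns $u,u'$, it is
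\[
\sum_{i,j}\big(\la X_{ij}u_j,u'_i\ra-\la u_j,X_{ij}^*u'_i\ra+\la X_{ij},f(u_j,u'_i)\ra\big),
\]
which vanishes by (\ref{R3}). Finally, $\tr[X,X']=\sum_{i,j}[X_{ij},X'_{ji}]$ is skew. Together with (\ref{equiv}), this shows that every bracket lies in $\fL(\fq)$.
\end{proof}

Let $E_{ij}$ be the matrix units over $\fa$. For $i\ne j$, put $x_{ij}(a):=(aE_{ij}-a^*E_{ji},0,0)$. Let $y_i(c):=(0,u,0)$, where $u$ has the entry $c$ in position $i$ and zeros elsewhere. These elements are linear in $a$ and $c$, and for distinct $i,j,k,l$ they satisfy
\begin{equation}\label{rel}
\begin{array}{ll}
x_{ij}(a)=-x_{ji}(a^*),&[y_i(c),y_j(c')]=-x_{ij}(f(c,c')),\\[3pt]
[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab),&[x_{ij}(a),x_{kl}(b)]=0,\\[3pt]
[x_{ij}(a),y_j(c)]=y_i(ac),&[x_{ij}(a),y_k(c)]=0.
\end{array}
\end{equation}

\begin{Proposition}\label{pres}
The Lie algebra $\fL(\fq)$ is presented by the generators $x_{ij}(a)$ and $y_i(c)$, subject to linearity and the relations (\ref{rel}).
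\end{Proposition}

\begin{proof}
Let $\mathrm{St}$ be the Lie algebra so presented, and let $\pi:\mathrm{St}\to\fL(\fq)$ be the natural homomorphism. In $\mathrm{St}$, put
\[
H_{ij}(a,b):=[x_{ij}(a),x_{ji}(b)],\qquad H_i(c,c'):=[y_i(c),y_i(c')],
\]
and let $\mathcal T$ be the span of these elements. By (\ref{bracket}),
\begin{equation}\label{images}
\begin{array}{l}
\pi H_{ij}(a,b)=\big((ab)^-E_{ii}-(ba)^-E_{jj},\,0,\,\la a,b\ra\big),\\[3pt]
\pi H_i(c,c')=\big(-f(c,c')^-E_{ii},\,0,\,\la c,c'\ra\big).
\end{array}
\end{equation}

\step1 {\it $\mathrm{St}$ is spanned by the generators and $\mathcal T$.}
Let $t$ be $H_{ij}(a,b)$ or $H_i(c,c')$, and let $m$ be an index not occurring in $t$. By (\ref{rel}) and the Jacobi identity, $\ad t$ preserves $y_m(\cc)$, and it preserves $x_{km}(\fa)$ for every $k\ne m$. Any generator can be written as $x_{kl}(d)=[x_{km}(d),x_{ml}(1)]$ or $y_k(z)=[x_{km}(1),y_m(z)]$ with such an $m$. So $\ad t$ preserves every $x_{kl}(\fa)$ and $y_k(\cc)$. Thus the span in question is stable under brackets with generators, and it equals $\mathrm{St}$.

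\step2 {\it Identities in $\mathcal T$.}
Clearly $H_{ij}(a,b)=-H_{ji}(b,a)=H_{ji}(a^*,b^*)$. For distinct $i,j,k$, the Jacobi identity for $x_{ij}(a),x_{jk}(b),x_{ki}(d)$ and for $x_{ij}(a),y_j(c),y_i(c')$ gives
\begin{gather}
H_{ik}(ab,d)=H_{ij}(a,bd)+H_{jk}(b,da),\label{J1}\\
H_i(ac,c')-H_j(c,a^*c')+H_{ij}(a,f(c,c'))=0.\label{J2}
\end{gather}
Put $T_{ij}(a):=H_{ij}(1,a)$ and $T_{ii}:=0$. Taking $a=b=1$ in (\ref{J1}) gives $T_{ik}=T_{ij}+T_{jk}$ for distinct indices. Interchanging $j$ and $k$, we get $T_{kj}=-T_{jk}$. Hence $T_{ik}=T_{ij}+T_{jk}$ for all indices, and $T_{ij}(a^*)=T_{ji}(a)=-T_{ij}(a)$. Define
\begin{align*}
\eta(a,b)&:=H_{ij}(a,b)-T_{i1}(ab)+T_{j1}(ba),\\
\eta(c,c')&:=H_i(c,c')+T_{i1}(f(c,c')).
\end{align*}
The first expression is independent of $(i,j)$, by the cases $a=1$ and $b=1$ of (\ref{J1}). The second is independent of $i$, by the case $a=1$ of (\ref{J2}). The symmetries of $H$ and $T$ show that $\eta$ satisfies (\ref{R1}). It satisfies (\ref{R2}) and (\ref{R3}) by (\ref{J1}) and (\ref{J2}), since the terms in $T$ cancel in pairs. So $\eta$ is a linear map $\Omega\to\mathcal T$.

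\step3 {\it $\pi$ is bijective.}
By Step 2, each element of $\mathcal T$ has the form $\eta(\omega)+\sum_{i\ne1}T_{i1}(b_i)$ with $b_i^*=-b_i$. By (\ref{images}), its image is
\[
\Big(\partial(\omega)E_{11}+2\sum_{i\ne1}b_i(E_{ii}-E_{11}),\ 0,\ \omega\Big).
\]
Hence $\pi$ maps $\mathcal T$ bijectively onto the space of those $(X,0,\omega)\in\fL(\fq)$ with $X$ diagonal. It maps the span of the generators bijectively onto the complementary space of those $(X,u,0)$ with $X$ of zero diagonal. Step 1 completes the proof.
\end{proof}

In particular $\fL(\fq)$ is perfect, and a morphism $\fq\to\fq'$ induces a homomorphism $\fL(\fq)\to\fL(\fq')$.

\subsection{Lie algebras graded by $BC_I$}
\begin{Definition}\label{def}
A Lie algebra $\LL$ is {\it weight graded with grading pair} $(\fg,\fh)$ if

(i) $\fg$ is a subalgebra of $\LL$,

(ii) $\LL=\bigoplus_{\mu\in\fh^*}\LL_\mu$ is the sum of its weight spaces,

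(iii) $\LL_0=\sum_{\mu\ne0}[\LL_\mu,\LL_{-\mu}]$.

\noindent It is {\it narrow} if it is a narrow $\fg$-module. It is {\it $(BC_I,\fg)$-graded} if its weights lie in $BC_I$.
\end{Definition}

An $R$-graded Lie algebra in the sense of \cite{Y1}, with $R$ infinite, is $(BC_I,\fg)$-graded for the appropriate $\fg$. It is therefore narrow.

Given (i) and (ii), the ideal generated by $\fg$ is $\sum_{\mu\ne0}(\LL_\mu+[\LL_\mu,\LL_{-\mu}])$. As $\fg$ is simple, this is also the ideal generated by any nonzero element of $\fg$. So (iii) says that $h_{12}$ generates $\LL$ as an ideal. It follows that a weight graded $\LL$ is also weight graded for $(\fs,\ft)$, that an ideal is proper exactly when it meets $\fg$ trivially, and that quotients by proper ideals are weight graded. By Zorn's lemma, every proper ideal lies in a maximal one.

\begin{Lemma}\label{same}
If $\LL\supseteq\fg$ is $(BC_I,\fs)$-graded, then it is $(BC_I,\fg)$-graded, with the same weight spaces.
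\end{Lemma}

\begin{proof}
We may assume $\fg\neq\fs$. Let $\mu\neq0$ be a $\ft$-weight and $i\in I$. Choose distinct $j,k\ne i$ outside the support of $\mu$. The root vectors of $\fg$ for $\pm\ep_j\pm\ep_k$ kill $\LL_\mu$, since $\|\mu\pm\ep_j\pm\ep_k\|\ge3$. So $h_j$, a combination of their brackets, kills $\LL_\mu$ too. Hence $h_i=h_{ij}+h_j$ acts on $\LL_\mu$ as $\mu_i$. By (iii), $\fh$ then kills $\LL_0$.
\end{proof}

The symbols $\la a,b\ra$ vanish for $a,b\in\F1+\F e$. Hence $x\mapsto(ex-e^*x^t,0,0)$ is an embedding $\fs\to\fL(\fq)$. We use it to identify $e_{ij}$ with $x_{ij}(e)$.

\begin{Lemma}\label{model}
The center of $\fL(\fq)$ is $Z(\fq)$. For each subspace $\kk\subseteq Z(\fq)$, the algebra $\fL(\fq,\kk):=\fL(\fq)/\kk$ is $(BC_I,\fs)$-graded.
\end{Lemma}

\begin{proof}
Let $(X,u,\omega)$ be central, and let $j$ be an index not occurring in $X$ or $u$. Bracketing with the elements $x_{ij}(1)$ gives $X=0$ and $u=0$, so $\partial\omega=0$. Bracketing with $y_1(\cc)$ gives $\rho(\omega)=0$. Conversely, $Z(\fq)$ is central by (\ref{bracket}) and Lemma \ref{skew}.

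Put $e_+:=e$ and $e_-:=e^*$. For $a\in e_\sigma\fa e_\tau$ and $c\in e_\sigma\cc$, the elements $x_{ij}(a)$ and $y_i(c)$ have weights $\sigma\ep_i-\tau\ep_j$ and $\sigma\ep_i$. So $\fL(\fq)$ is generated by vectors of nonzero weight. The space $\mathcal T$ is spanned by the $H_i(c,c')$, whose components have weights in $\{0,\pm2\ep_i\}$, and by the $H_{ij}(a,b)$ with $a\in e_\sigma\fa e_\tau$ and $b\in e_{\sigma'}\fa e_{\tau'}$. The latter has weight $(\sigma-\tau')\ep_i+(\sigma'-\tau)\ep_j$, which lies in $BC_I$ unless $\sigma\ne\tau'$ and $\sigma'\ne\tau$. In that case $ab=ba=be_\sigma=0$, so $\la a,b\ra=\la e_\sigma a,b\ra=0$ by (\ref{R2}). Then $H_{ij}(a,b)=0$ by (\ref{images}).
\end{proof}

From now on, a homomorphism {\it over $\fs$} (or {\it over $\fg$}) is one that restricts to the identity on that subalgebra.

\begin{Proposition}\label{coord}
To each $(BC_I,\fs)$-graded Lie algebra $\LL$ one can attach a coordinate quintuple $\fq(\LL)$ with the following properties.

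(i) There is a canonical epimorphism $\fL(\fq(\LL))\to\LL$ over $\fs$, and its kernel lies in $Z(\fq(\LL))$.

(ii) The quintuple of $\fL(\fq,\kk)$ is $\fq$.

(iii) A homomorphism $\phi:\LL\to\LL'$ over $\fs$ induces, functorially, a morphism $\fq(\LL)\to\fq(\LL')$. This morphism is compatible with the maps in (i), and it is surjective if $\phi$ is.
\end{Proposition}

\begin{proof}
Let $\LL[ij]$ be the sum of the four spaces $\LL_{\pm\ep_i\pm\ep_j}$, and let $\LL[i]:=\LL_{\ep_i}\oplus\LL_{-\ep_i}$. Together with $\LL^{ev}:=\LL_0\oplus\bigoplus_i(\LL_{2\ep_i}\oplus\LL_{-2\ep_i})$, these are the homogeneous components of a grading of $\LL$ by $P/2P$. Set $\fa:=\LL[12]$ and $\cc:=\LL[1]$.

\step1 {\it The maps $x_{ij}$ and $y_i$.}
The group $SL(I)$ acts on $\LL$ by automorphisms. Let $G$ be its subgroup of signed permutation matrices. Adjusting a sign at an unused index, we see that $G$ can send any finite sequence of distinct basis vectors to any other sequence of the same length. An element of $G$ fixing $v_1$ and $v_2$ lies in $SL(I\setminus\{1,2\})$. It acts trivially on $\fa$, because $e_{kl}$ kills $\fa$ for $k,l\notin\{1,2\}$. In the same way, an element of $G$ fixing $v_1$ acts trivially on $\cc$. So there are well defined linear bijections
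\[
x_{ij}:\fa\to\LL[ij],\ a\mapsto ga,\qquad y_i:\cc\to\LL[i],\ c\mapsto g'c,
\]
where $g,g'\in G$ satisfy $gv_1=v_i$, $gv_2=v_j$ and $g'v_1=v_i$.

\step2 {\it The quintuple.}
Define $a^*$, $ab$, $ac$ and $f$ by
\begin{gather*}
x_{12}(a^*)=-x_{21}(a),\qquad x_{13}(ab)=[x_{12}(a),x_{23}(b)],\\
y_1(ac)=[x_{12}(a),y_2(c)],\qquad x_{12}(f(c,c'))=-[y_1(c),y_2(c')].
\end{gather*}
Applying $G$, we obtain these formulas for all distinct indices. In particular $a^{**}=a$. The two vanishing relations in (\ref{rel}) follow from the grading by $P/2P$. So all of (\ref{rel}) holds. Skew symmetry of the bracket now gives $(ab)^*=b^*a^*$ and $f(c',c)=f(c,c')^*$. The Jacobi identity for the triples
\[
(x_{12}(a),x_{23}(b),x_{34}(d)),\quad(x_{12}(a),x_{23}(b),y_3(c)),\quad(x_{12}(a),y_2(c),y_3(c'))
\]
gives $(ab)d=a(bd)$, $(ab)c=a(bc)$ and $f(ac,c')=af(c,c')$.

Put $e:=e_{12}\in\fa$. Then $x_{ij}(e)=e_{ij}$, so $e^2=e$ and $e^*=-e_{21}$. Let $g\in G$ send $v_2$ to $v_1$ and $v_1$ to $-v_2$, and fix the other basis vectors. On the $\mathfrak{sl}(\{1,2\})$-modules $\LL[13]\oplus\LL[23]$ and $\LL[1]\oplus\LL[2]$, the eigenvalues of $h_{12}$ are $\pm1$. So these are sums of natural modules, and $g$ acts on them as $\ad(e_{12}-e_{21})$. Hence $(e+e^*)b=b$ and $(e+e^*)c=c$. Being symmetric, $e+e^*$ is a two-sided unit. Thus $\fq(\LL):=(\fa,*,e,\cc,f)$ is a coordinate quintuple.

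\step3 {\it The assertions.}
Proposition \ref{pres} yields a homomorphism $\fL(\fq(\LL))\to\LL$ over $\fs$. Its image contains all $\LL[ij]$ and $\LL[i]$. It therefore contains $\LL_{2\ep_i}=[e_{ij},\LL_{\ep_i+\ep_j}]$, similarly $\LL_{-2\ep_i}$, and so also $\LL_0$. The homomorphism is injective on the span of the generators and maps $\mathcal T$ into $\LL^{ev}$. So its kernel lies in $\mathcal T$. The bracket of $\mathcal T$ with a generator lies in the span of the generators. Hence the kernel is central, which proves (i).

In $\fL(\fq,\kk)$, the spaces $\LL[ij]$ and $\LL[i]$ are the isomorphic images of $x_{ij}(\fa)$ and $y_i(\cc)$. By (\ref{rel}), all the maps $x_{ij}$ and $y_i$ are obtained from $x_{12}$ and $y_1$ by bracketing with the elements $x_{kl}(1)=e_{kl}-e_{lk}$. So the maps of Step 1 agree with the given ones, and (ii) follows. Finally, a homomorphism over $\fs$ preserves weights and commutes with $G$. It therefore respects the definitions in Steps 1 and 2, which gives (iii).
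\end{proof}

\section{Weight graded Lie algebras -- general case}

We now drop the assumption that the weights lie in $BC_I$. Large weights are removed in two stages. The first leads to weights of bounded norm, and the second to weights of norm at most $2$.

\subsection{Large weights}
In this subsection, all weights are taken with respect to $\ft$. An element $y$ of a Lie algebra is a {\it sandwich} if $(\ad y)^2=0$. We need the following result.

\begin{Theorem}[\cite{Z1}]\label{zel}
Over a ring containing $1/6$, a Lie algebra generated by finitely many sandwiches is nilpotent.
\end{Theorem}

\begin{Lemma}\label{sandwich}
Let $\LL$ be weight graded with grading pair $(\fs,\ft)$, and suppose that $p_n\LL=0$. If $\mu(h_{ij})\ne0$ for $5n$ disjoint pairs $(i,j)$, then every $y\in\LL_\mu$ is a sandwich.
\end{Lemma}

\begin{proof}
Suppose that $y':=[y,[y,x]]\ne0$ for some $x\in\LL_\lambda$. Then $\mu$, $\lambda$ and $\lambda+2\mu$ are weights. Orient the pairs so that $\mu(h_{ij})\ge1$. Discard the pairs for which $|\lambda(h_{ij})|\ge2$ or $|(\lambda+2\mu)(h_{ij})|\ge2$. By Lemma \ref{narrow}(i), fewer than $2n$ are discarded. On each remaining pair,
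\[
\lambda(h_{ij})=-1,\qquad\mu(h_{ij})=1,\qquad(\lambda+2\mu)(h_{ij})=1.
\]
Choose disjoint sets $K$ and $K'$ of remaining pairs with $|K|=2n$ and $|K'|=n$. For $A\subseteq K$, put $\phi_A:=\prod_{(i,j)\in A}\ad e_{ji}$. The factors commute. Each factor lowers the value of a weight on its own pair by $2$ and leaves the values on the other pairs unchanged. As $y'$ has value $1$ on every pair in $K$, we get $\phi_Ky'\ne0$.

On the other hand, the Leibniz rule gives
\[
\phi_Ky'=\sum_{K=A\sqcup B\sqcup C}[\phi_Ay,[\phi_By,\phi_Cx]].
\]
The weight of $[\phi_Ay,\phi_By]$ has value $2$ on the $n$ pairs in $K'$, so this bracket is zero. Each summand is therefore also equal to $[\phi_By,[\phi_Ay,\phi_Cx]]$. The weight of $[\phi_By,\phi_Cx]$ has value $-2$ on $B\cup C$, and that of $[\phi_Ay,\phi_Cx]$ has value $-2$ on $A\cup C$. So a nonzero summand requires both $|B|+|C|<n$ and $|A|+|C|<n$. This is incompatible with $|K|=2n$. Hence $\phi_Ky'=0$, a contradiction.
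\end{proof}

\begin{Proposition}\label{first}
Let $\LL$ be as in Lemma \ref{sandwich}. The span $\mathcal S$ of its sandwiches is a proper, locally nilpotent ideal. Every weight of $\LL/\mathcal S$ lies in $P$ and has norm less than $5n$.
\end{Proposition}

\begin{proof}
Let $z\in\LL_\mu$ with $\mu\ne0$. Some $\mu(h_{ij})$ is a nonzero integer, while $|\lambda(h_{ij})|<2n$ for all weights $\lambda$. So $\ad z$ is nilpotent. The automorphisms $\exp(t\ad z)$, $t\in\F$, preserve $\mathcal S$, whence $[z,\mathcal S]\subseteq\mathcal S$. Such elements $z$ generate $\LL$, so $\mathcal S$ is an ideal. By Theorem \ref{zel} it is locally nilpotent. It therefore does not contain $\fs$.

Let $\lambda$ be a weight of $\LL/\mathcal S$. By Lemma \ref{sandwich}, any family of disjoint pairs with $\lambda(h_{ij})\neq0$ has fewer than $5n$ members. Outside the indices of a maximal such family, the coordinates of $\lambda$ are constant. Hence $\lambda\in P$. To bound $\|\lambda\|$, we may assume by (\ref{spread}) that the coordinates lie in $\{0,\pm1\}$. Matching the indices in the support with distinct indices outside it gives such a family with $\|\lambda\|$ members. So $\|\lambda\|<5n$.
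\end{proof}

\begin{Proposition}\label{second}
Let $\LL$ be weight graded with grading pair $(\fs,\ft)$. Suppose that its weights lie in $P$ and have bounded norm. Then the spaces $\LL_\mu$ with $\|\mu\|\ge3$ generate a proper ideal.
\end{Proposition}

\begin{proof}
Otherwise $h_{12}$ is a finite sum of elements
\begin{equation}\label{word}
[x_1,[x_2,\dots,[x_r,y]\dots]],
\end{equation}
where $r\geq0$, the $x_k$ and $y$ are weight vectors, and the weight of $y$ has norm at least $3$. Let $J$ be a finite subset of $I$ containing $1$, $2$ and the supports of all the weights involved.

The module $\LL$ is integrable, as its weights have bounded norm. Let $d\geq2$ be the largest norm of a weight. By (\ref{spread}), and since $I$ is infinite, there is a weight $\lambda$ of norm $d$ with coordinates in $\{0,\pm1\}$ whose support meets $J$ exactly in $\{1\}$. Put $\nu:=\lambda-\lambda_1\ep_1$ and
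\[
M:=\bigoplus_{\gamma\in P,\ \operatorname{supp}\gamma\subseteq J}\LL_{\nu+\gamma}.
\]
This space is stable under all the $x_k$ and $y$. Since $\|\nu+\gamma\|=d-1+\|\gamma\|$, only the summands with $\|\gamma\|\le1$ can be nonzero. The weights of two such summands differ by an element of norm at most $2$. So each $y$ acts as zero on $M$, and hence so does each element (\ref{word}). But $h_{12}$ acts on the nonzero subspace $\LL_\lambda\subseteq M$ as $\lambda_1=\pm1$. This is a contradiction.
\end{proof}

\subsection{Recognition theorem}
The algebra $\fg$ is itself $(BC_I,\fs)$-graded, so it has a quintuple $\fq(\fg)$. We list these quintuples in \S\ref{types}. Being a direct union of finite dimensional simple Lie algebras, $\fg$ has $H_2(\fg)=0$, so its central extensions split. As $\fL(\fq(\fg))$ is perfect, Proposition \ref{coord}(i) gives $\fL(\fq(\fg))=\fg$.

A {\it $\fg$-quintuple} is a coordinate quintuple $\fq$ together with a morphism $\fq(\fg)\to\fq$. This morphism induces a homomorphism $\fg\to\fL(\fq,\kk)$ over $\fs$. It is injective because $\fg$ is simple, and we regard it as an inclusion.

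For a proper $*$-stable ideal $\fm$ of $\fa$, put $\cc_\fm:=\{c\in\cc\mid f(c,\cc)\subseteq\fm\}$. This submodule contains $\fm\cc$. So $\fa/\fm$ and $\cc/\cc_\fm$ form a quintuple $\fq/\fm$, whose form is nondegenerate. We call $\fa$ {\it $*$-simple} if its only proper $*$-stable ideal is $0$.

\begin{Theorem}\label{main}
Let $\fg$ be an infinite dimensional locally finite split simple Lie algebra, with $\fh$ and $I$ as in Section 2.

(i) For each $\fg$-quintuple $\fq$ and each subspace $\kk\subseteq Z(\fq)$, the Lie algebra $\fL(\fq,\kk)$ is $(BC_I,\fg)$-graded. Two such algebras $\fL(\fq,\kk)$ and $\fL(\fq',\kk')$ are isomorphic over $\fg$ if and only if some isomorphism of $\fg$-quintuples $\fq\to\fq'$ carries $\kk$ onto $\kk'$.

(ii) Let $\LL$ be a narrow weight graded Lie algebra with grading pair $(\fg,\fh)$. Let $\nn$ be the ideal generated by the spaces $\LL_\mu$ with $\mu\notin BC_I$. Then $\nn\cap\fg=0$, the ideal $\nn$ lies in every maximal ideal of $\LL$, and
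\[
\LL/\nn\cong\fL(\fq,\kk)\quad\text{over }\fg
\]
for a $\fg$-quintuple $\fq=(\fa,*,e,\cc,f)$ and a subspace $\kk\subseteq Z(\fq)$.

(iii) In the situation of (ii), the maximal ideals of $\LL$ correspond bijectively to the maximal $*$-stable ideals $\fm$ of $\fa$. The simple quotient corresponding to $\fm$ is $\fL(\fq/\fm,Z(\fq/\fm))$.

(iv) The simple Lie algebras that contain $\fg$ and are narrow $\fg$-modules are exactly the algebras $\fL(\fq,Z(\fq))$, where $\fq$ is a $\fg$-quintuple with $\fa$ $*$-simple and $f$ nondegenerate.
\end{Theorem}

\begin{proof}
(i) The first assertion follows from Lemmas \ref{model} and \ref{same}. By Proposition \ref{coord}(ii) and (iii), an isomorphism over $\fg$ induces an isomorphism $\fq\to\fq'$ compatible with the morphisms from $\fq(\fg)$. The resulting isomorphism $\fL(\fq)\to\fL(\fq')$ covers the given one, so it carries $\kk$ onto $\kk'$. The converse is clear. We prove the remaining parts in four steps.

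\step1 {\it $\nn$ is proper and lies in every maximal ideal.}
Let $\nn'$ be the ideal generated by the $\ft$-weight spaces of $\LL$ whose weights lie outside $BC_I$. Let $\mathcal S$ be as in Proposition \ref{first}. Proposition \ref{second} applies to $\LL/\mathcal S$, and it shows that the image of $\nn'$ there is proper. So $\nn'$ is proper, and $\LL/\nn'$ is $(BC_I,\fs)$-graded. By Lemma \ref{same}, its $\fh$-weights lie in $BC_I$. Hence $\nn\subseteq\nn'$, and $\nn\cap\fg=0$.

If $\mathcal M$ is a maximal ideal, then $\LL/\mathcal M$ is simple, narrow and weight graded. What we have just proved, applied to $\LL/\mathcal M$, shows that the image of $\nn$ is a proper ideal. So $\nn\subseteq\mathcal M$.

\step2 {\it Part (ii) holds.}
The algebra $\LL/\nn$ is $(BC_I,\fs)$-graded. Put $\fq:=\fq(\LL/\nn)$. By Proposition \ref{coord}(i), we have $\LL/\nn\cong\fL(\fq,\kk)$ for some $\kk\subseteq Z(\fq)$. By Proposition \ref{coord}(iii), the inclusion $\fg\to\LL/\nn$ makes $\fq$ a $\fg$-quintuple in such a way that this isomorphism is over $\fg$.

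\step3 {\it $\fL(\fq,\kk)$ is simple if and only if $\fa$ is $*$-simple, $f$ is nondegenerate and $\kk=Z(\fq)$.}
For a proper $*$-stable ideal $\fm$, the epimorphism $\fL(\fq)\to\fL(\fq/\fm)$ maps the center into the center. So it induces an epimorphism
\begin{equation}\label{quot}
\fL(\fq,\kk)\longrightarrow\fL(\fq/\fm,Z(\fq/\fm)).
\end{equation}
If $\fL(\fq,\kk)$ is simple, this map is injective. Restricting it to $x_{12}(\fa)$ and $y_1(\cc)$ gives $\fm=0$ and $\cc_\fm=0$. A simple Lie algebra has no center, so also $\kk=Z(\fq)$.

Conversely, assume the three conditions, and let $\LL'$ be a quotient of $\fL(\fq,\kk)$ by a proper ideal. The surjective morphism $\fq\to\fq(\LL')$ is injective on $\fa$ by $*$-simplicity. It is then injective on $\cc$ by nondegeneracy. So it is an isomorphism. By Proposition \ref{coord}(i), the kernel of $\fL(\fq)\to\LL'$ lies in $Z(\fq)=\kk$. Hence the ideal is zero.

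\step4 {\it Parts (iii) and (iv) hold.}
If $\fm$ is maximal, the target of (\ref{quot}) is simple by Step 3. So the kernel of $\LL\to\fL(\fq/\fm,Z(\fq/\fm))$ is a maximal ideal $\mathcal M_\fm$. It determines $\fm$, since $\fm=\{a\mid x_{12}(a)\in\mathcal M_\fm/\nn\}$.

Conversely, a maximal ideal $\mathcal M$ contains $\nn$, and so yields a surjective morphism $\fq\to\fq':=\fq(\LL/\mathcal M)$. Let $\fm$ be its kernel on $\fa$. By Step 3, $\fm$ is maximal, the form of $\fq'$ is nondegenerate, and $\LL/\mathcal M=\fL(\fq',Z(\fq'))$. Nondegeneracy shows that the kernel on $\cc$ is $\cc_\fm$. Thus $\fq'=\fq/\fm$ and $\mathcal M=\mathcal M_\fm$, which proves (iii).

A simple Lie algebra containing $\fg$ is generated by $\fg$ as an ideal. If it is a narrow $\fg$-module, it is therefore weight graded, and $\nn=0$ by Step 1. Now (iv) follows from (i), (ii), Step 3 and Lemma \ref{narrow}(iii).
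\end{proof}

\begin{Corollary}
Let $\LL$ be a Lie algebra graded by an abelian group, with no graded ideals other than $0$ and $\LL$; for instance, let $\LL$ be simple and trivially graded. Suppose that $\LL$ contains $\fg$ in degree zero and has a weight space decomposition with respect to $\fh$. If the weights form finitely many Weyl group orbits, or more generally if $p_n\LL=0$ for some $n$, then all weights lie in $BC_I$ and $\LL\cong\fL(\fq,\kk)$ for some $\fq$ and $\kk$.
\end{Corollary}

\begin{proof}
The ideal generated by $\fg$ is graded and nonzero, so $\LL$ is weight graded. It is narrow by Lemma \ref{narrow}(iii). The weight spaces are graded, so $\nn$ is a graded ideal. It is proper by Theorem \ref{main}, and hence zero.
\end{proof}

\subsection{The four types}\label{types}
For $\fg=\mathfrak{sl}(I)$, the quintuple $\fq(\fg)$ has $\fa=\F\times\F$ with the exchange involution, $e=(1,0)$ and $\cc=0$. Every coordinate quintuple is then a $\fg$-quintuple in exactly one way.

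For the other types, put $\kappa:=1$ in types $B$ and $D$, put $\kappa:=-1$ in type $C$, and let $w:=\left(\begin{smallmatrix}0&1\\ \kappa&0\end{smallmatrix}\right)$. Then $\fq(\fg)$ has
\[
\fa=M_2(\F),\qquad a^*=wa^tw^{-1},\qquad e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right).
\]
In types $C$ and $D$ we have $\cc=0$. In type $B$ we have $\cc=\F^2$ and $f(v,v')=vv'^{\,t}w$. Indeed, for these data $\rho=0$ and $\partial\Omega$ consists of all skew elements of $\fa$. So $\fL(\fq,Z(\fq))$ is the space of all $(X,u)$, which is the usual matrix form of $\fg$, and Proposition \ref{coord}(ii) applies.

It follows that in these three types a $\fg$-quintuple has the form
\[
\fa=M_2(\F)\otimes\fa_0,\qquad\cc=\F^2\otimes\cc_0,\qquad f(v\otimes c,v'\otimes c')=vv'^{\,t}w\otimes f_0(c,c').
\]
Here $\fa_0$ is a unital associative algebra with involution, and $f_0$ is a $\kappa$-hermitian form on the $\fa_0$-module $\cc_0$. In type $B$ there is in addition a chosen vector $c_0\in\cc_0$ with $f_0(c_0,c_0)=1$.

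\begin{Remark}
In type $C$, the data $(\fa_0,*,\cc_0,f_0)$ are the coordinate quadruples of type $BC$ of \cite{Y1}, and the subspaces of $Z(\fq)$ take the place of the subspaces with the uniform property. Unlike the bracket in \cite{Y1}, the bracket (\ref{bracket}) involves no auxiliary finite subset of $I$.

The reduced root systems are obtained by requiring certain weight spaces to vanish. The weights $\pm\ep_i$ are absent exactly when $\cc=0$. The weights $\pm(\ep_i+\ep_j)$ are absent exactly when $e$ is central, that is, when $\fa$ is the product of an algebra and its opposite. By (\ref{images}), the weights $\pm2\ep_i$ are absent exactly when $e\fa e^*$ and $e^*\fa e$ contain no nonzero skew element. In types $B$ and $D$, this says that the involution of $\fa_0$ is trivial, so that $\fa_0$ is commutative. In type $B$, the form $f_0$ on $c_0^\perp$ then defines the Clifford Jordan algebra used in \cite{Y1}.
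\end{Remark}

\begin{Remark}
The following examples show the limits of Theorem \ref{main}.

(a) {\it Infinite rank is necessary.} For $m\ge6$, the simple Lie algebra $\mathfrak{sl}(\bigwedge^2\F^m)$ contains $\mathfrak{sl}_m$. Its weights form three Weyl group orbits, and it is annihilated by $p_3$. Yet the weight $\ep_1+\ep_2-\ep_3-\ep_4$ has value $2$ on both $h_{13}$ and $h_{24}$, so it does not come from $BC_m$.

(b) {\it The squares in $p_n$ cannot be replaced by cubes.} Let $\mathrm{Cl}$ be the Clifford algebra generated by $\psi_i,\psi_i^\dagger$ $(i\in I)$, with $\psi_i\psi_j^\dagger+\psi_j^\dagger\psi_i=\delta_{ij}$ and all other anticommutators zero. It is a direct union of matrix algebras, so $[\mathrm{Cl},\mathrm{Cl}]$ is a simple Lie algebra. It contains $\fs$ via $e_{ij}\mapsto\psi_i\psi_j^\dagger$. Its weights are all the elements of $P$ with coordinates in $\{0,\pm1\}$. Thus $(\ad e_{12})^3=0$, although the weights have unbounded norm.

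(c) {\it The ideal $\nn$ cannot be omitted.} Let $\mathfrak n$ be the simple Lie algebra of traceless finitary matrices with respect to the standard basis of $\bigwedge^2V$. The algebra $\fs$ acts on it by derivations. The semidirect product $\fs\ltimes\mathfrak n$ is weight graded, with three orbits of weights, and $\nn=\mathfrak n$. Likewise $\fg\ltimes M$ is narrow and weight graded for every narrow module $M$ with $\fg M=M$.
\end{Remark}

\end{document}
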